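\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\pagestyle{plain}

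\title{A short proof of o-minimal vanishing on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dembner proved that, in a branching o-minimal structure containing $\bbR_{\an}$, a proper definable open subset of an irreducible compact complex curve has no higher coherent cohomology and no nontrivial vector bundles, provided it has no punctures. His proof rests on a compactification theorem for definable Riemann surfaces. We give a short direct proof, which includes singular and nonreduced curves. It extends a sheaf to all but finitely many points of the compact curve, and then across those points on a fourfold branched cover.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an o-minimal structure $S$ on the real field. Bakker, Brunebarbe and Tsimerman \cite{BBT} built a theory of coherent sheaves on $S$-definable analytic spaces. It allows only finite covers, and as a result a noncompact curve can have nonzero higher coherent cohomology. Dembner \cite{Dem} recently found conditions that rule this out.

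One condition is on the structure. Dembner calls $S$ \emph{branching} if, for each definable $f \colon (0,\varepsilon) \to \bbR$, there are $\delta>0$ and a definable holomorphic function on the slit disk
\[ \Delta_\delta = \{z \in \bbC : |z|<\delta\} \setminus (-\delta,0] \]
that agrees with $f$ on $(0,\delta)$. Examples are $\bbR_{\an}$, $\bbR_{\an}^K$ and $\bbR_{\an^*}$ \cite[Proposition~3.14]{Dem}, as well as $\bbR_{\mathcal Q}$ \cite{Mir}.

The other condition is on the curve. Let $Y$ be a compact complex curve with normalization $\nu \colon \tilde Y \to Y$. A \emph{puncture} of an open set $X \subset Y$ is an isolated point of $\tilde Y \setminus \nu^{-1}(X)$.

\begin{maintheorem}[Dembner]\label{thm:A}
Assume that $S$ is branching and expands $\bbR_{\an}$. Let $X$ be a proper definable open subset, without punctures, of an irreducible compact complex curve $Y$, which may be singular or nonreduced. Then:
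\begin{enumerate}
\item $H^i(X,\mcF)=0$ for all $i \geq 1$ and all definable coherent sheaves $\mcF$ on $X$.
\item Each definable vector bundle on $X$ has a definable global frame.
\end{enumerate}
\end{maintheorem}

\begin{corollary}[Dembner]\label{cor:generation}
Each definable coherent sheaf on such an $X$ is a quotient of $\mcO_X^N$ for some $N$.
\end{corollary}

The purpose of this paper is to give a simpler proof of these results. We deduce both from the following extension statement.

\begin{maintheorem}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, suppose that $Y$ is reduced. Let $\mcF$ be a definable coherent sheaf with the same generic rank on all irreducible components of $X$. Then there are a reduced irreducible compact curve $Y'$, a definable open set $W \subsetneq Y'$, and a definable open embedding $X \hookrightarrow W$ with relatively compact image, such that $\mcF$ extends to a definable coherent sheaf on $W$. If $\mcF$ is a vector bundle, so is the extension.
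\end{maintheorem}

\subsection{Previous work}

The only earlier proof of Theorem~\ref{thm:A} that we know is the original one. It trivializes a cocycle near each boundary point and then continues the resulting transition functions across the boundary. This requires $X$ to be connected at each boundary point, which fails along a slit, so Dembner first re-embeds $X$ by means of his compactification theorem \cite[Theorem~C]{Dem}. Our argument needs neither that theorem nor the intrinsic closures behind it. It also does without the triangulated boundary covers, boundary values, univalence criteria, generic continuation and polynomial boundedness of \cite[Sections~2--3]{Dem}. We do not reprove the compactification theorem, or the computation of cohomology at punctures in \cite[Section~6]{Dem}.

No result of \cite{Dem} is used in our proofs, but several ideas come from it. The plan of extending past $\overline X$, applying Stein theory and restricting back is that of \cite[Proposition~4.1]{Dem}. Section~\ref{sec:sectors} adapts \cite[Propositions~3.13 and~4.7]{Dem}, where a function is continued by complexifying a parametrized arc and trivializations on adjacent regions are then merged. Complexified arcs appear earlier in Morando's work on subanalytic sets \cite[Theorem~1.2.8]{Mor}. Our treatment of nilpotents and of singular points outside $X$ follows \cite[Propositions~4.8 and~4.4]{Dem}. Lemma~\ref{lem:lindelof} is Lindel\"of's theorem with Montel's proof; see \cite[Theorem~2.57]{PS} for a general result on boundary limits of definable functions. Opening a slit by extracting a root is a classical device in conformal mapping.

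\subsection{Outline}

Section~\ref{sec:sheaves} lists the standard results we use and extends a sheaf to the complement of a finite set. Section~\ref{sec:sectors} trivializes vector bundles on small sectors. Section~\ref{sec:vanishing} proves Theorem~\ref{thm:B}, and then Theorem~\ref{thm:A} and Corollary~\ref{cor:generation}.

\subsection*{Conventions}

From now on $S$ is branching and expands $\bbR_{\an}$. Sets, maps, sheaves and sections are definable unless we call them \emph{analytic}, and covers are finite and open. Vector bundles have constant rank; otherwise, treat each connected component separately. We write $X_{\reg}$ for the smooth locus of a reduced curve $X$.

\section{Extending definable sheaves}\label{sec:sheaves}

The proof has four steps.
\begin{enumerate}
\item A coherent sheaf on $X$ is free off a real curve. It therefore extends to $Y \setminus P$, where $P$ is the finite set at which this curve runs into $\partial X$.
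\item A vector bundle on a sector of opening $2\pi/3$ is trivial near the vertex. This is the only use of the branching hypothesis.
\item Since $X$ has no punctures, each point of $P$ is the end of a slit that avoids $X$. On a fourfold cover branched at the ends of the slits, $X$ fits inside such a sector near each point of $P$. The sheaf then extends across $P$.
\item Stein theory now supplies frames and global generators, and vanishing follows from global generation.
\end{enumerate}
This section carries out the first step.

\subsection{Standard facts}

From o-minimality \cite{vdD} we use monotonicity, definable choice, cell decomposition, and the inequality $\dim(\overline Z \setminus Z) < \dim Z$ for $Z \neq \emptyset$. A definable set has finitely many connected components, all definable. In particular, a nonzero definable holomorphic function on a connected Riemann surface has finitely many zeros. We also use three published results.

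\begin{enumerate}
\item[(F1)] A sheaf of $\mcO$-modules is coherent if and only if it is the cokernel of a matrix of functions on each member of some cover. Coherent sheaves form an abelian category closed under extensions, in which exactness can be tested on stalks at ordinary points \cite[Section~2, in particular Corollary~2.40]{BBT}.

\item[(F2)] Compact analytic spaces, maps between them and coherent sheaves on them are definable in a unique way. A definable coherent sheaf has the same stalks as its analytification. An analytic section of it, or an analytic map of definable spaces, is definable on any relatively compact definable open subset of its domain \cite[Proposition~2.1 and Lemma~2.3]{BM}. Consequently, such a section or map is definable as soon as it is definable off a finite set.

\item[(F3)] Let $W$ be a proper open subset of a reduced irreducible compact curve. Then $W$ is Stein \cite[Theorem~1]{Nar}, so by Cartan's theorem~A every stalk of an analytic coherent sheaf on $W$ is generated by global sections. Also, every analytic vector bundle on $W$ is trivial. This is the Oka--Grauert principle \cite[Theorem~5.3.1]{For}, since $W$ has the homotopy type of a graph.
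\end{enumerate}

Cohomology means the derived functors of global sections. We need only its formal properties. A class of positive degree vanishes on the members of some cover. The group $H^1(X,\mcF)$ classifies extensions of $\mcO_X$ by an $\mcO_X$-module $\mcF$. Two open sets $A,B$ have a Mayer--Vietoris sequence, which comes from the exact sequence $0 \to \bbZ_{A \cap B} \to \bbZ_A \oplus \bbZ_B \to \bbZ_{A \cup B} \to 0$.

\subsection{Extension off a finite set}

Here $X$ is any open subset of a reduced compact curve $Y$, and $\mcF$ is a coherent sheaf on $X$. All of our extensions are made in the following way.

\begin{remark}\label{rem:glue}
If a coherent sheaf on $U$ is free of rank $n$ on $U \cap V$, then gluing it to $\mcO_V^n$ extends it to a coherent sheaf on $U \cup V$. This operation takes vector bundles to vector bundles.
\end{remark}

\begin{lemma}\label{lem:generic}
There is a finite set $Q \subset X$ such that $\mcF$ is free on each member of a cover of $X \setminus Q$.
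\end{lemma}

\begin{proof}
Cover $X_{\reg}$ by connected open sets on each of which $\mcF$ is the cokernel of a matrix $M$. On each set, take a minor of $M$ of the largest size that is not identically zero (the empty minor $1$ if $M=0$). It has finitely many zeros. Away from them, row and column operations reduce $M$ to $\left(\begin{smallmatrix} I & 0 \\ 0 & 0 \end{smallmatrix}\right)$, so the cokernel is free. Let $Q$ consist of all these zeros and the singular points of $X$.
\end{proof}

Thus $\mcF$ has a \emph{generic rank} on each connected component of $X_{\reg}$, or equivalently on each irreducible component of $X$.

\begin{proposition}\label{prop:cofinite}
Suppose that all generic ranks of $\mcF$ equal $n$. Then $\mcF$ extends to a coherent sheaf on $Y \setminus P$ for some finite set $P \subset Y \setminus X$. If $\mcF$ is a vector bundle, so is the extension.
\end{proposition}

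\begin{proof}
Let $(U_j)$ be the cover of $X \setminus Q$ from Lemma~\ref{lem:generic}, and put
\[ Z = Q \cup \bigcup_j (X \cap \partial U_j). \]
Each of the finitely many components of $X \setminus Z$ meets some $U_j$ and misses $\partial U_j$, so it lies in $U_j$. Hence $\mcF$ is free of rank $n$ on $X \setminus Z$.

The set $Z$ is closed in $X$ and has real dimension at most one. Taking closures in $Y$, it follows that $P = \overline Z \setminus Z = \overline Z \setminus X$ is finite. The open set $V = Y \setminus \overline Z$ satisfies $X \cap V = X \setminus Z$ and $X \cup V = Y \setminus P$, so Remark~\ref{rem:glue} applies.
\end{proof}

\section{Holomorphic functions on a sector}\label{sec:sectors}

In this section we work on the sectors
\[ \Sigma_\delta = \{ re^{i\theta} : 0<r<\delta,\ |\theta|<\pi/3 \}. \]
Since $S$ expands $\bbR_{\an}$, polar coordinates are definable, and so is the complex exponential on any bounded disk.

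\subsection{Continuation from an arc}

\begin{lemma}\label{lem:lindelof}
Let $h$ be a definable holomorphic function on $\Delta_\varepsilon$ with $h(t) \to a \in \bbC$ as $t \to 0^+$ along the real axis. Then, for each $\beta<\pi$, we have $h(z) \to a$ as $z \to 0$ with $|\arg z| \leq \beta$.
\end{lemma}

\begin{proof}
We may assume that $h$ is nonconstant. Its fibers are then finite, so after shrinking $\varepsilon$ it omits the values $0$ and $1$. By Montel's theorem, the functions $z \mapsto h(rz)$ with $0<r<\varepsilon$ form a normal family on $\Delta_1$. Any limit along a sequence $r \to 0$ equals $a$ on $(0,1)$, hence everywhere. So $h(rz) \to a$ uniformly on the compact arc $\{|z|=1/2,\ |\arg z| \leq \beta\}$.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $\theta \colon (0,\varepsilon) \to (-\pi/3,\pi/3)$ and $u \colon (0,\varepsilon) \to \bbC$ be definable. For some $\delta>0$ there is a definable holomorphic function $f$ on $\Sigma_\delta$ such that
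\[ f(te^{i\theta(t)}) = u(t) \qquad (0<t<\delta). \]
\end{lemma}

\begin{proof}
By monotonicity, $\theta(t)$ has a limit $a \in [-\pi/3,\pi/3]$ as $t \to 0^+$. Since $S$ is branching, after shrinking $\varepsilon$ we can extend $\theta$ and $u$ to definable holomorphic functions on $\Delta_\varepsilon$. To invert the map $t \mapsto te^{i\theta(t)}$, we solve the equation
\begin{equation}\label{eq:fixed}
\zeta = \theta(we^{-i\zeta})
\end{equation}
for $\zeta$ in terms of $w \in \Sigma_\delta$.

If $|\zeta-a| \leq 1/2$, the point $z = we^{-i\zeta}$ satisfies
\[ |z| < 2\delta, \qquad |\arg z| \leq \frac{2\pi}{3} + \frac12 < \pi. \]
By Lemma~\ref{lem:lindelof}, we can choose $\delta<\varepsilon/2$ so that $|\theta(z)-a|<1/2$ for every $z \neq 0$ in this range. Comparing $\zeta - \theta(we^{-i\zeta})$ with $\zeta-a$, Rouch\'e's theorem shows that \eqref{eq:fixed} has exactly one solution $\zeta(w)$ in the disk $|\zeta-a|<1/2$, and that this solution is simple. The function $\zeta(w)$ is definable by uniqueness, and holomorphic by the implicit function theorem.

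When $w = te^{i\theta(t)}$ with $0<t<\delta$, the solution is $\zeta(w)=\theta(t)$. We can therefore take $f(w) = u(we^{-i\zeta(w)})$.
\end{proof}

\subsection{Triviality near the vertex}

\begin{proposition}\label{prop:sector}
Every vector bundle $\mcE$ on $\Sigma_\varepsilon$ is trivial on $\Sigma_\delta$ for some $\delta>0$.
\end{proposition}

\begin{proof}
Take a cell decomposition in the polar coordinates $(r,\theta)$, compatible with a trivializing cover and with the ray $\theta=0$. Over some interval $0<r<\delta$, the cells in the sector are the graphs of $\theta_1,\dots,\theta_{m-1}$ and the bands between consecutive functions in a list of continuous functions
\[ -\pi/3 = \theta_0 < \theta_1 < \dots < \theta_m = \pi/3, \qquad m \geq 2. \]
A member of the cover that contains the graph of $\theta_j$ is open and is a union of cells, so it contains both adjacent bands. Hence $\mcE$ has a frame $e_j$ on
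\[ V_j = \{ re^{i\theta} : 0<r<\delta,\ \theta_{j-1}(r)<\theta<\theta_{j+1}(r) \}, \qquad 0<j<m. \]
The sets $V_j$ cover $\Sigma_\delta$, and only consecutive ones meet. The overlap $V_j \cap V_{j+1}$ is the band between $\theta_j$ and $\theta_{j+1}$, which stays connected when $\delta$ shrinks. On it write $e_j = e_{j+1}g_j$, with $g_j$ an invertible matrix.

Apply Lemma~\ref{lem:arc} to the entries of $g_j$ along the arc $\theta = (\theta_j+\theta_{j+1})/2$. After shrinking $\delta$, we obtain a holomorphic matrix $G_j$ on $\Sigma_\delta$ that equals $g_j$ on this arc, and hence on the whole band by the identity theorem. Since $\det G_j$ has finitely many zeros, we can shrink $\delta$ again to make every $G_j$ invertible. The frames $e_jG_{j-1}\cdots G_1$ on the sets $V_j$ then agree on overlaps, and they glue to a frame on $\Sigma_\delta$.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

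Let $X \subsetneq Y$ be as in Theorem~\ref{thm:A}. We assume that $Y$ is reduced until the last proof of the section.

\subsection{Opening slits}

\begin{lemma}\label{lem:cover}
Suppose that $X$ contains all singular points of $Y$, and let $P \subset Y \setminus X$ be finite and nonempty. Then there are a reduced irreducible compact curve $Y'$, a finite map $\tau \colon Y' \to Y$, and an open embedding $\sigma \colon X \to Y'$ with $\tau \circ \sigma = \mathrm{id}$, having the following property. Each $p \in P$ has a single preimage $p'$, which is a smooth point, and in a suitable coordinate disk centered at $p'$ the set $\sigma(X)$ lies in
\[ \{ w \neq 0 : |\arg w| < 5\pi/16 \}. \]
\end{lemma}

\begin{proof}
Choose disjoint coordinate disks $D_p = \{|z|<1\}$ centered at the points $p \in P$. As $p$ is not isolated in $Y \setminus X$, o-minimality shows that $Y \setminus X$ meets every sufficiently small circle $|z|=r$. By definable choice and monotonicity, it contains a slit
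\[ C_p = \{ re^{i\alpha(r)} : 0 \leq r \leq \varepsilon \}, \]
where $0<\varepsilon<1$ and $\alpha$ is continuous on $[0,\varepsilon]$. Rotate $z$ and shrink $\varepsilon$ so that $|\alpha-\pi|<\pi/4$. Let $b = \varepsilon e^{i\alpha(\varepsilon)}$ be the far end of the slit.

The Riemann surface of $\sqrt[4]{z/(z-b)}$ over $D_p$ is a fourfold cover, totally ramified at $0$ and $b$. Because $\bbP^1 \setminus C_p$ is simply connected, this cover splits over $D_p \setminus C_p$ into four copies of that set. We can therefore attach these covers, one for each $p$, to four copies of $Y^\circ = Y \setminus \bigcup_p C_p$. The result is a reduced compact curve $Y'$ with a finite map $\tau \colon Y' \to Y$, and both are definable by (F2). The smooth locus of $Y'$ is a branched cover of the connected surface $Y_{\reg}$ with a one-point fiber. So it is connected, and $Y'$ is irreducible.

Let $\sigma \colon Y^\circ \to Y'$ be the inclusion of the first copy, and note that $X \subset Y^\circ$. The map $\sigma$ is definable, since it inverts $\tau$ on a union of connected components of $\tau^{-1}(Y^\circ)$.

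On the disk $|z|<\varepsilon$ the function $z-b$ has a fourth root, so the preimage of this disk has a coordinate $w$ with $w^4=z$. The part of the disk that lies in $Y^\circ$ is the connected set
\[ \{ re^{i\theta} : 0<r<\varepsilon,\ \alpha(r)-2\pi<\theta<\alpha(r) \}, \]
on which $|\theta|<5\pi/4$. After multiplying $w$ by a power of $i$, the map $\sigma$ is given there by $w = r^{1/4}e^{i\theta/4}$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Normalizing $Y$ at the singular points outside $X$ changes neither $X$ nor $\tilde Y$. So we may assume that $X$ contains all singular points. By Proposition~\ref{prop:cofinite}, extend $\mcF$ to $Y \setminus P$, with $P \subset Y \setminus X$ finite. Adding a point if necessary, assume $P \neq \emptyset$. Take $\tau$ and $\sigma$ from Lemma~\ref{lem:cover}. Then $\tau^*\mcF$ is a coherent sheaf on $Y' \setminus \tau^{-1}(P)$, and its restriction to $\sigma(X) \cong X$ is the given sheaf.

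By Lemma~\ref{lem:generic}, $\tau^*\mcF$ is a vector bundle on a punctured neighborhood of each $p'$. By Proposition~\ref{prop:sector}, it is free on the sector $\Sigma_\delta$ in the coordinate $w$ at each $p'$, for small $\delta$. Take $\delta$ smaller than the radii of the coordinate disks, and define
\[ B_p = \{|w|<\delta\}, \qquad K_p = \{0\} \cup \{0<|w| \leq \delta,\ |\arg w| \geq \pi/3\}. \]
The open sets $U = Y' \setminus \bigcup_p K_p$ and $V = \bigcup_p B_p$ intersect exactly in the disjoint sectors $\Sigma_\delta$. Remark~\ref{rem:glue} therefore extends $(\tau^*\mcF)|_U$ to $W = U \cup V$.

The complement of $W$ consists of one circular arc $\{|w|=\delta,\ |\arg w| \geq \pi/3\}$ for each $p \in P$, so $W \neq Y'$. Since $5\pi/16<\pi/3$, the set $\sigma(X)$ lies in $U$, and its closure in $Y'$ misses these arcs. Thus $\sigma(X)$ is relatively compact in $W$. Every step of the construction preserves vector bundles.
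\end{proof}

\subsection{Proof of Theorem~A}

\begin{proposition}\label{prop:reduced}
Let $\mcF$ be a coherent sheaf on the reduced curve $X$.
\begin{enumerate}
\item If $\mcF$ is a vector bundle, it is trivial.
\item $\mcF$ is generated by finitely many global sections.
\item $H^1(X,\mcF)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(1)}: Extend $\mcF$ to $W$ by Theorem~\ref{thm:B}. The extension has an analytic frame by (F3), and this frame is definable on $X$ by (F2).

\textbf{(2)}: The structure sheaf of an irreducible component of $X$ is a coherent $\mcO_X$-module. This is clear on $X_{\reg}$, and near each singular point the component is cut out by finitely many analytic germs, which are definable. It suffices to prove (2) after adding copies of these sheaves to $\mcF$ as direct summands, so we may assume that all its generic ranks agree. Extend $\mcF$ to $W$ by Theorem~\ref{thm:B}. By (F3) and compactness, finitely many analytic sections on $W$ generate the stalks at all points of $\overline X$. They are definable on $X$ by (F2), and they generate $\mcF$ by (F1).

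\textbf{(3)}: We must split an arbitrary extension $0 \to \mcF \to \mcG \to \mcO_X \to 0$. That is, we must show that the image $I \subset \mcO(X)$ of $\mcG(X)$ contains $1$. The sheaf $\mcG$ is coherent, so by (2) the ideal $I$ has no common zero. A complex vector space is not a finite union of proper subspaces. Hence, given finitely many points of $X$, some element of $I$ vanishes at none of them.

Choose $f \in I$ that is nonzero somewhere on each component of $X_{\reg}$. It has finitely many zeros $x_1,\dots,x_k$. Choose $g \in I$ that is nonzero at every $x_j$, and put
\[ h = \prod_{j=1}^k \Bigl(1-\frac{g}{g(x_j)}\Bigr)^N. \]
The local rings $\mcO_{X,x_j}/(f)$ are Artinian, so $h$ is zero in each of them for large $N$. Then $h/f$ extends analytically across the points $x_j$, and the extension is definable by (F2). Thus $h \in (f)$. Since $1-h \in (g)$, we get $1 \in I$.
\end{proof}

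\begin{proposition}\label{prop:higher}
Let $\mcF$ be a coherent sheaf on the reduced curve $X$. Then $H^i(U,\mcF)=0$ for every open $U \subset X$ and every $i \geq 2$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:reduced} applies to every open subset of $X$ without punctures. By induction on $i$, we may therefore assume that $H^{i-1}(-,\mcF)$ vanishes on all such subsets. A class $c \in H^i(U,\mcF)$ vanishes on the members of a finite cover. So it suffices to show that if $c$ vanishes on open sets $A$ and $B$, then it vanishes on $A \cup B$.

The set $A \cap B$ has finitely many punctures $p \in \tilde Y$. For each one, choose a closed segment starting at $p$ in a chart, and let $L_p$ be its image in $Y$. Take the segments so short that the sets $L_p \setminus \{\nu(p)\}$ are disjoint and lie in $A \cap B \cap Y_{\reg}$. At least one of $A$ and $B$ omits the point $\nu(p)$. Delete $L_p$ from one set that does, and let $A'$ and $B'$ be the open sets that remain after all these deletions. Then
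\[ A' \cup B' = A \cup B, \qquad A' \cap B' = (A \cap B) \setminus \bigcup_p L_p, \]
and the latter set has no punctures. In the Mayer--Vietoris sequence
\[ H^{i-1}(A' \cap B',\mcF) \to H^i(A \cup B,\mcF) \to H^i(A',\mcF) \oplus H^i(B',\mcF) \]
the first term is zero, so $c$ vanishes on $A \cup B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:generation}]
Propositions~\ref{prop:reduced} and~\ref{prop:higher} settle the reduced case. In general, the nilradical $\mcN \subset \mcO_Y$ is definable and coherent by (F2), and it is nilpotent because $Y$ is compact. A coherent sheaf $\mcF$ on $X$ thus has a finite filtration whose quotients $\mcN^k\mcF/\mcN^{k+1}\mcF$ are coherent sheaves on $X_{\red}$. These have no higher cohomology, so neither does $\mcF$.

In particular $H^1(X,\mcN\mcF)=0$, so global sections of $\mcF/\mcN\mcF$ lift to $\mcF$. Lifts of finitely many global generators generate $\mcF$, by Nakayama's lemma and (F1). If $\mcF$ is a vector bundle, then lifts of a frame of $\mcF/\mcN\mcF$ form a basis of every stalk, and hence a frame of $\mcF$.
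\end{proof}

\end{document}
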